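\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Diff}{\mathscr{D}}
\newcommand{\Diffmu}{\Diff_{\mu}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{Ellipticity of the exponential map of ideal hydrodynamics\\ on a surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on any compact oriented surface with smooth boundary the $L^2$ exponential map of the group of area-preserving diffeomorphisms is Fredholm of index zero in Sobolev, H\"older and Besov classes, including the critical Besov classes. Moreover, it is proper on closed sets that are bounded in $C^{1,\beta}$, and every $C^1$ Euler flow is as regular as its final configuration. The Fredholm alternative can fail when the boundary has corners.
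\end{abstract}

\section{Introduction}

Let $M$ be a compact, connected, oriented Riemannian surface with area form $\mu$ and with a smooth, possibly empty, boundary. Throughout, $X$ denotes one of the following regularity classes:
\begin{itemize}
\item $W^{k,p}$ with $1<p<\infty$ and an integer $k>1+2/p$;
\item $C^{k,\alpha}$ with $k\ge1$ and $0<\alpha<1$;
\item $B^s_{p,q}$ with $1<p<\infty$, $1\le q\le\infty$ and $s>1+2/p$;
\item the \emph{critical} class $B^{1+2/p}_{p,1}$ with $1<p<\infty$.
\end{itemize}
The list contains $H^s=B^s_{2,2}$ for all real $s>2$, and every Besov space with $1<p<\infty$ that embeds in $C^1$. The diffeomorphisms of class $X$ preserving $\mu$ form a Banach manifold $\Diffmu^X$, written $\Diffmu^s$ when $X=H^s$. Its tangent space at the identity $e$ consists of the divergence-free fields of class $X$ tangent to $\partial M$. The $L^2$ inner product of such fields defines a right-invariant weak Riemannian metric.

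By Arnold's theorem \cite{Arnold66}, the geodesics $\eta(t)$ of this metric issuing from $e$ are the flows of the solutions of the Euler equations
\begin{equation}\label{euler}
\partial_tv+\nabla_vv=-\operatorname{grad}p,\qquad \diver v=0,\qquad \langle v,\nu\rangle|_{\partial M}=0,\qquad v(0)=v_0,
\end{equation}
where $\nu$ is the unit normal. Ebin and Marsden \cite{EM70} showed that the geodesic equation is a smooth ordinary differential equation. Thus $\exp_ev_0=\eta(1)$ is a smooth map on an open set $\U\subset T_e\Diffmu^X$. We call a distributional solution $v\in C([0,1],C^1(M))$ of \eqref{euler} \emph{classical}. Such a solution is determined by $v_0$. Its flow exists, and its vorticity $\omega=\curl v$ satisfies
\begin{equation}\label{transport}
\omega(t)\circ\eta(t)=\omega_0 .
\end{equation}
By the theorem of Wolibner \cite{Wolibner33,Kato67}, every $v_0\in C^{1,\beta}$ with $0<\beta<1$ generates a classical solution, which is bounded in $C^{1,\beta}$ in terms of $\|v_0\|_{C^{1,\beta}}$.

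Ebin, Misio{\l}ek and Preston \cite{EMP06} proved that on a closed surface $\exp_e$ is a Fredholm map of index zero in $H^s$, $s>2$; see also \cite{MP10}. Benn, Misio{\l}ek and Preston \cite{BMP} obtained the same conclusion in the presence of a boundary, using the periodic half-plane as a model for bounded domains; see also \cite[Theorem 7.1]{KMS}. Finer, nonlinear information has been available for closed surfaces. Shnirelman \cite{Shn05} showed that on the flat torus $\exp_e$ is Fredholm quasiruled in $H^s$, and Li \cite{Li} extended this to closed orientable surfaces, leaving the case of a boundary open. Heslin \cite{Heslin} proved that on the flat torus an $H^s$ geodesic ending in $\Diffmu^{s+1}$ lies in $\Diffmu^{s+1}$, provided that $s>6$. These results are among the main tools for the two-point problem of hydrodynamics, cf.\ \cite{KMS,DHM}.

The Fredholm property concerns only the linearized two-point problem. Our purpose is to show that the nonlinear problem is itself elliptic up to the boundary, and that this is already true for classical solutions. Recall that a map is \emph{proper} on a set if the preimage in that set of any compact set is compact.

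\begin{theorem}\label{main}
Let $M$ and $X$ be as above.
\begin{enumerate}
\item[(i)] The map $\exp_e\colon\U\to\Diffmu^X$ is a nonlinear Fredholm map of index zero. Its domain $\U$ consists of all $v_0\in T_e\Diffmu^X$ that generate a classical solution. It is the whole tangent space if $X$ is not critical.
\item[(ii)] If $v$ is a classical solution and $\eta(1)$ is locally of class $X$ on a relatively open subset of $M$, then so is $v_0$. In particular, $\eta(1)\in\Diffmu^X$ implies $v_0\in\U$.
\item[(iii)] If classical solutions $v^n$ converge in $C([0,1],C^1)$ and their endpoints $\eta^n(1)$ converge in $\Diffmu^X$, then $v^n(0)$ converges in $X$. Consequently $\exp_e$ is proper on every closed subset of $T_e\Diffmu^X$ that is bounded in $C^{1,\beta}$ for some $\beta>0$.
\end{enumerate}
\end{theorem}

For example, a classical solution that returns every particle to its initial position is $C^\infty$. Also, a regular value of $\exp_e$ has only finitely many preimages in each $C^{1,\beta}$ ball. There is a corresponding statement in the noncompact setting of \cite{BMP}, whose main theorem is its first assertion.

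\begin{theorem}\label{cyl}
Let $M=S^1\times[0,\infty)$ and $2<s_0\le s$. Then $\exp_e\colon T_e\Diffmu^s\to\Diffmu^s$ is Fredholm of index zero. It is proper on every closed set that is bounded in $H^{s_0}$. If $v_0\in T_e\Diffmu^{s_0}$ and $\exp_ev_0\in\Diffmu^s$, then $v_0\in H^s$.
\end{theorem}

Smoothness of the boundary cannot be relaxed to piecewise smoothness, even for convex domains.

\begin{theorem}\label{corner}
Let $s\ge4$ be an integer, and let $M$ be an intersection of two discs with corner angle $0<\theta<\pi/(s+1)$. Define $\lambda>0$ by $\sinh\lambda=2\lambda\cos\theta$. Along the steady flow of constant vorticity $2\lambda\cot\theta$, the operator $J'(0)\mapsto J(1)$ on $H^s$ Jacobi fields with $J(0)=0$ is injective but not surjective. In particular it is not Fredholm of index zero.
\end{theorem}

Some hypothesis on $v$ is needed in (ii). If a small disc in a planar domain rotates rigidly through $2\pi$ while the remaining fluid is at rest, we get a discontinuous weak solution with $\eta(1)=e$. Some bound is needed in (iii), as the rotations of a circular domain through multiples of $2\pi$ show. We have not been able to decide whether bounded vorticity suffices in either statement.

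Section \ref{sec:setup} contains the background. Theorem \ref{main} is proved in Sections \ref{sec:red} and \ref{sec:bdry}, and the other two theorems in Sections \ref{sec:inf} and \ref{sec:corner}. The main idea is to regard a geodesic as a map that assigns to each particle its velocity history, an element of $L^2([0,1],\R^2)$. The endpoint prescribes the time average of this map, while \eqref{transport} says that its curl is constant in time. Together with incompressibility these conditions form a first-order elliptic system with values in a Hilbert space, for which impermeability is an elliptic boundary condition. The positivity responsible for this is the one exploited in \cite{EMP06,BMP}, but here it is needed only for constant coefficients. We treat the system by methods that are classical for the Beltrami equation and its matrix analogues \cite{AIM,Douglis}.

\section{The setup: function spaces and the exponential map}\label{sec:setup}

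A $C^1$ map between Banach manifolds is Fredholm of index zero if each of its derivatives has finite-dimensional kernel and cokernel of equal dimensions. We use two facts about a bounded operator $\Phi$. If $\|w\|\le C\|\Phi w\|+\|Kw\|$ with $K$ compact, then $\Phi$ has closed range and finite-dimensional kernel. On the set of operators with these two properties the index, possibly $-\infty$, is locally constant \cite{Kato66}.

Let $Y$ be the class with one derivative fewer than $X$, so that $f\in X$ if and only if $f,Df\in Y$. It is an algebra of continuous functions. More generally, $Z$ stands for any of $W^{j,p}$ ($j\ge1$), $C^{j,\alpha}$ ($j\ge0$) and $B^\sigma_{p,q}$ ($\sigma>0$), with $1<p<\infty$. We write $z=(x,y)$. The set $D_\rho$ is the disc $\{|z|\le\rho\}$ when we work at an interior point, and the half-disc $\{|z|\le\rho,\ y\ge0\}$ when we work at a boundary point.

We need the following standard properties of these spaces on $D_\rho$, for functions with values in a Hilbert space or a space of operators. See \cite[Chapter 2]{BCD} and, for vector-valued functions, \cite{Amann,SS}; the usual proofs do not involve the dimension of the target. First,
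\begin{align}
\|fg\|_Z&\le C\big(\|f\|_\infty\|g\|_Z+\|f\|_Z\|g\|_\infty\big),\label{prod}\\
\|F(f)-F(0)\|_Z&\le C\|f\|_Z\qquad\text{if $F$ is smooth near $0$ and $\|f\|_\infty$ is small},\label{moser}\\
\|f\|_Y&\le\varepsilon\|f\|_X+C_\varepsilon\|f\|_\infty .\label{interp}
\end{align}
There is an extension operator bounded on both $Z$ and $L^\infty$. Besov spaces are real interpolation spaces between $L^p$ and $W^{j,p}$. For Hilbert-valued functions, closed balls of $Z$ are closed under $L^1$ convergence.

If $f\in Y$ and $f(0)=0$, then
\begin{equation}\label{dilate}
\|f(r\,\cdot)\|_{Y(D_1)}\to0\qquad\text{as }r\to0 .
\end{equation}
Indeed, this norm is at most a constant times $\|f\|_{L^\infty(D_r)}+r^{\sigma-2/p}[f]_{Y(D_r)}$. Here $\sigma$ is the order of $Y$, $[f]$ is the homogeneous seminorm, and $p=\infty$ for H\"older classes. In the critical case $\sigma=2/p$, and $[f]_{Y(D_r)}\to0$ by dominated convergence.

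We also fix $p_0>2$ so large that $Z_0=B^{2/p_0}_{p_0,1}$ satisfies $Y\subset Z_0\subset C^0$ on $D_\rho$. This space contains $C^1$, and its norm can be expressed by first differences.

For divergence-free $C^1$ fields tangent to $\partial M$, Hodge theory \cite{Schwarz}, together with Schauder estimates and interpolation, gives
\begin{equation}\label{divcurl}
\|w\|_X\le C\big(\|\curl w\|_Y+\|w\|_{L^2}\big).
\end{equation}
Moreover, $w$ is locally of class $X$ wherever $\curl w$ is locally of class $Y$.

The next result is due to Ebin and Marsden \cite{EM70}. Since it is usually written for $H^s$, we recall why it holds in all our classes. Fix an auxiliary metric on $M$ that is a product near $\partial M$, and let $\operatorname{Exp}$ be its exponential map.

\begin{proposition}\label{EM}
The set $\Diffmu^X$ is a smooth Banach manifold. The geodesic with initial velocity $v_0$ is an integral curve of a smooth vector field on $\Diffmu^X$ that depends smoothly on $v_0$. Hence $\exp_e$ is smooth on an open star-shaped set $\U$, and $d\exp_e(0)$ is the identity.
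\end{proposition}
\begin{proof}
By \eqref{prod} and \eqref{moser}, $\operatorname{Exp}$ provides smooth charts on the set $\Diff^X$ of orientation-preserving diffeomorphisms of class $X$. Composition with $\eta\in\Diff^X$ is an automorphism of $X$ and of $Y$. This follows by induction on the order and interpolation from $D(f\circ\eta)=(Df\circ\eta)D\eta$, since $D\eta$ and $(D\eta)^{-1}$ belong to $Y$.

Let $\mathcal H$ be the $L^2$ projection onto the harmonic fields tangent to $\partial M$, regarded as $1$-forms. For $w$ of class $X$ tangent to $\partial M$ put
\[
\mathcal B_\eta(w\circ\eta)=\big(\eta^*(\diver w\,\mu),\ d\eta^*w^\flat,\ \mathcal H\eta^*w^\flat\big).
\]
In coordinates this involves only $\eta$, $w\circ\eta$ and their first derivatives, so it is smooth on $T\Diff^X$. By Hodge theory $\mathcal B_\eta$ is an isomorphism onto the product of the $2$-forms of class $Y$ with integral zero, the exact $2$-forms of class $Y$, and the range of $\mathcal H$. Its first component is the derivative of $\eta\mapsto\eta^*\mu$, so $\Diffmu^X$ is a submanifold. Finally, the equation $\dot\eta=\mathcal B_\eta^{-1}\mathcal B_ev_0$ says that $v=\dot\eta\circ\eta^{-1}$ is divergence-free and that $\eta^*v^\flat-v_0^\flat$ is exact. This is Kelvin's form of \eqref{euler}.
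\end{proof}

\section{Proof of Theorem 1: Reduction to an Elliptic System}\label{sec:red}

We begin with the constant coefficient problem. Let $H$ be a closed subspace of $L^2(0,1)$ with orthogonal projection $\Pi$, and put $E=H\times H$. Let $\gamma(t)$, $0\le t\le1$, be a continuous curve of positive definite symmetric $2\times2$ matrices. Define operators on $E$ by
\[
A_1u=\big(u_1,\ \Pi(\gamma u)_2\big),\qquad A_2u=\big(u_2,\ -\Pi(\gamma u)_1\big).
\]
Thus $A_1\partial_xU+A_2\partial_yU=\big(\diver U,\ \Pi\curl(\gamma U)\big)$, with the Euclidean divergence and curl.

\begin{lemma}\label{ell}
The operator $A_2$ is invertible, and $\A=-A_2^{-1}A_1$ has no real spectrum. Let $E_\pm$ be the spectral subspaces of $\A$ in $E\otimes\mathbb C$ for the upper and lower half-planes. Then $|u|\le C|u_2|$ for all $u\in E_\pm$.
\end{lemma}
\begin{proof}
Let $k\in\R^2\setminus\{0\}$ and $k^\perp=(-k_2,k_1)$. Then
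\[
(k_1A_1+k_2A_2)u=\big(k\cdot u,\ \Pi(k^\perp\cdot\gamma u)\big).
\]
In the decomposition $u=hk+h'k^\perp$ with $h,h'\in H$ this operator is triangular. Its diagonal entries $|k|^2$ and $\Pi(k^\perp\cdot\gamma k^\perp)\Pi$ are coercive on $H$, so it is invertible. Taking $k=(0,1)$ and $k=(1,\lambda)$ proves the first two claims.

For $u(0)\in E_+$ the function $u(y)=e^{iy\A}u(0)$ decays exponentially as $y\to\infty$ and satisfies
\[
iu_1+u_2'=0,\qquad \Pi\big(i(\gamma u)_2-(\gamma u')_1\big)=0 .
\]
Pair the second equation with $u_2$. The projection drops out because $u_2$ lies in the complexification of $H$. Integrating by parts and using the first equation, we get
\[
i\int_0^\infty\langle\gamma u,u\rangle\,dy+\big\langle(\gamma u(0))_1,u_2(0)\big\rangle=0 .
\]
Since $|u(y)|\ge e^{-y\|\A\|}|u(0)|$, the integral is at least $c|u(0)|^2$. Hence $|u(0)|\le C|u_2(0)|$. The case of $E_-$ follows by complex conjugation.
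\end{proof}

From now on $L=\partial_y-\A\partial_x$.

Fix a classical solution $v$ with flow $\eta$, and a point $x_0\in M$. Identify $T_{x_0}M$ with $\R^2$, preserving orientation, in such a way that the inward half-plane is $\{y\ge0\}$ if $x_0\in\partial M$. For small $r$ the formula
\[
\kappa_t(z)=\operatorname{Exp}_{\eta(t,x_0)}\big(D\eta(t,x_0)z\big),\qquad z\in D_r,
\]
defines smooth charts that move with the particle $x_0$ and depend in a $C^1$ way on $t$. If $x_0\in\partial M$, they send $\{y=0\}$ to $\partial M$.

To a classical solution with flow $\tilde\eta$ close to $\eta$ we associate, on a smaller $D_r$,
\begin{equation}\label{defV}
\tilde\xi(t)=\kappa_t^{-1}\circ\tilde\eta(t)\circ\kappa_0,\qquad \tilde V=\partial_t\tilde\xi,\qquad \tilde m=\int_0^1\tilde V\,dt=\tilde\xi(1)-\mathrm{id},\qquad \tilde U=\tilde V-\tilde m .
\end{equation}
The same letters without tildes refer to $v$ itself. We regard $\tilde V$ and $\tilde U$ as $C^1$ functions of $z$ with values in $L^2([0,1],\R^2)$, and all their norms are understood in this sense. Note that $\tilde m$ is determined by the endpoint $\tilde\eta(1)$. By the choice of the charts,
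\begin{equation}\label{jet}
V(0)=0,\qquad DV(0)=0 .
\end{equation}

\begin{proposition}\label{system}
Let $H$ be the space of functions of mean zero. There are a curve $\gamma$ as above and smooth maps $N(a,P)$ and $\mathcal W$, defined near the origin, with
\begin{equation}\label{Nzero}
N(0,0)=0,\qquad \partial_PN(0,0)=0,
\end{equation}
such that wherever $(z,\tilde V,D\tilde V)$ is small,
\begin{equation}\label{sys}
L\tilde U=N(\tilde a,\partial_x\tilde U),\qquad \tilde\omega_0\circ\kappa_0=\mathcal W(\tilde a,D\tilde U),\qquad \tilde a=(z,\tilde m,D\tilde m,\tilde U).
\end{equation}
In the boundary case $\tilde U_2=0$ on $\{y=0\}$.

With $H=L^2(0,1)$ instead, $V$ satisfies the same boundary condition and an equation $LV=N(a,\partial_xV)$ of the same type, where now $a=(z,\ \omega_0\circ\kappa_0-\omega_0(x_0),\ V)$.
\end{proposition}
\begin{proof}
We drop the tildes. Let $g_t$ be the metric of $M$ in the chart $\kappa_t$, and put $\gamma(t,z)=g_t/\sqrt{\det g_t}$. In this chart the Eulerian velocity is $(D\kappa_t)^{-1}\partial_t\kappa_t+V(t)\circ\xi(t)^{-1}$. Evaluate its divergence and curl at $\xi(t,z)$ and use \eqref{transport}. With $W=DV(D\xi)^{-1}$ this gives
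\begin{equation}\label{dc}
\begin{aligned}
\operatorname{tr}W+\alpha_1(t,\xi,V)&=0,\\
(\gamma(t,\xi)W)_{21}-(\gamma(t,\xi)W)_{12}+\alpha_2(t,\xi,V)&=\omega_0\circ\kappa_0 .
\end{aligned}
\end{equation}
The $\alpha_i$ are affine in $V$. All coefficients are smooth in $\xi$, with derivatives continuous in $t$.

Now $\xi=z+\int_0^tV$ and $D\xi=I+\int_0^tDV$, and integration is bounded from $L^2(0,1)$ to $C[0,1]$. So the left sides of \eqref{dc} are smooth $L^2(0,1)$-valued functions of $(z,V,DV)$ near the origin. Their derivative with respect to $DV$ at the origin is $(\diver V,\curl(\gamma V))$, where $\gamma(t)=\gamma(t,0)$.

Substitute $V=m+U$ and apply $\Pi$, which annihilates the right sides. We obtain an $E$-valued equation in $(a,\partial_xU,\partial_yU)$. It holds at the origin by \eqref{jet}, and its derivative in $DU$ there is $A_1\partial_xU+A_2\partial_yU$. By Lemma \ref{ell} and the implicit function theorem it can be solved for $\partial_yU$. This gives the first equation in \eqref{sys}, together with \eqref{Nzero}. The second equation is the time average of the second line of \eqref{dc}. The boundary condition holds because $\xi(t)$ preserves $\{y=0\}$.

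For the last assertion, solve \eqref{dc} itself for $\partial_yV$.
\end{proof}

\begin{ex}\upshape
For the shear flow $\eta(t,x,y)=(x+cty,y)$ of the half-plane we have $\gamma_{11}=1$, $\gamma_{12}=ct$ and $\gamma_{22}=1+c^2t^2$, so that
\[
\A=\Pi\begin{pmatrix}2ct&1+c^2t^2\\-1&0\end{pmatrix}\Pi .
\]
The matrix has eigenvalues $ct\pm i$. Without $\Pi$, the equation $LU=0$ would be a separate Cauchy--Riemann system for each $t$, in the conformal structure pulled back by $\eta(t)$. Prescribing the endpoint couples these systems by a term of finite rank. Lemma \ref{ell} says that the coupling never destroys ellipticity, however large $c$ is.
\end{ex}

\section{Proof of Theorem 1: Estimates at the Boundary}\label{sec:bdry}

In this section $\A$ is as in Lemma \ref{ell} and $N$ is smooth and satisfies \eqref{Nzero}. On a half-disc, the \emph{boundary condition} is $U_2|_{y=0}=0$; on a disc it is void. We first construct a left inverse of $L$.

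\begin{lemma}\label{Tlemma}
There is an operator $\T$, bounded on $L^p(D_1,E)$ for $1<p<\infty$, with the following properties for $U$ and $f$ supported in $D_{3/4}$.
\begin{enumerate}
\item[(a)] $\partial_xU=\T LU$ if $U$ is $C^1$ and satisfies the boundary condition.
\item[(b)] $\|\T f\|_{Z(D_1)}\le C\|f\|_{Z(D_1)}$.
\item[(c)] $|D^j\T f(z)|\le C_j\operatorname{dist}(z,\supp f)^{-2-j}\|f\|_{L^1}$ for all $j\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A disc can be translated into $\{y>0\}$, so it suffices to work on the half-plane. Let $P_\pm$ be the spectral projections onto $E_\pm$. By Lemma \ref{ell} there are bounded operators $R_\pm\colon E\otimes\mathbb C\to E_\pm$ that equal the identity on $E_\pm$ and vanish on $\{u_2=0\}$.

Put $f=LU$ and take the Fourier transform in $x$, so that $\partial_y\hat U=ik\A\hat U+\hat f$. The boundary condition gives $P_\pm\hat U(k,0)=-R_\pm P_\mp\hat U(k,0)$. Hence for $\pm k>0$
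\begin{align*}
P_\mp\hat U(k,y)&=-\int_y^\infty e^{ik(y-y')\A}P_\mp\hat f(k,y')\,dy',\\
P_\pm\hat U(k,y)&=\int_0^ye^{ik(y-y')\A}P_\pm\hat f(k,y')\,dy'+e^{iky\A}R_\pm\int_0^\infty e^{-iky'\A}P_\mp\hat f(k,y')\,dy'.
\end{align*}
For nonreal $\lambda,\lambda'$ define a scalar operator by
\[
\widehat{S_{\lambda\lambda'}f}(k,y)=|k|\int_{\{y'>0:\ k\operatorname{Im}(\lambda y-\lambda'y')>0\}}e^{ik(\lambda y-\lambda'y')}\hat f(k,y')\,dy' .
\]
Let $\Gamma_\pm$ be contours in the open upper and lower half-planes surrounding the two parts of the spectrum, and put $d\varrho(\lambda)=(2\pi i)^{-1}(\lambda-\A)^{-1}d\lambda$. By the holomorphic functional calculus, the formulas above say that $\partial_xU$ is obtained by applying to $f$ the operator
\begin{equation}\label{Tformula}
\sum_\pm\pm i\left(\int_{\Gamma_\pm}d\varrho(\lambda)\,S_{\lambda\lambda}+\int_{\Gamma_\pm}\int_{\Gamma_\mp}d\varrho(\lambda)\,R_\pm\,d\varrho(\lambda')\,S_{\lambda\lambda'}\right).
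\end{equation}
Let $\T$ be its real part. Then (a) holds.

Put $\ell_\lambda(x,y)=x+\lambda y\in\mathbb C=\R^2$, and let $S=\partial_x(\partial_x-i\partial_y)\Delta^{-1}$ on the plane. If $f$ is extended by zero to $\{y<0\}$, a comparison of Fourier transforms gives
\[
S_{\lambda\lambda'}f=|\operatorname{Im}\lambda'|^{-1}\,S(f\circ\ell_{\lambda'}^{-1})\circ\ell_\lambda .
\]
The maps $\ell_\lambda$ preserve the real axis. So we need only consider $Sg$ on each side of this axis, for a function $g$ with bounded support on one side.

The Calder\'on--Zygmund and Schauder estimates for the Newtonian potential \cite[Theorem 9.9 and Lemma 4.10]{GT} bound $Sg$ in $L^p$, and locally in $C^{0,\alpha}$ up to the axis. For the side opposite to the support, first subtract the even extension of $g$. These bounds pass to Hilbert-valued functions: for $L^p$ by the Marcinkiewicz--Zygmund theorem, and for $C^{0,\alpha}$ by pairing with unit vectors. Since $\partial_xSg=S\partial_xg$ and $(\partial_x+i\partial_y)Sg=\partial_xg$, they extend by induction to $W^{j,p}$ and $C^{j,\alpha}$ on each side. Interpolation gives the Besov bounds. All the bounds are uniform on the contours, which proves (b) and the $L^p$ estimate.

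Off the diagonal, $S_{\lambda\lambda'}$ has the kernel $-(2\pi)^{-1}(\ell_\lambda z-\ell_{\lambda'}z')^{-2}$. For the pairs in \eqref{Tformula} we have $|\ell_\lambda z-\ell_{\lambda'}z'|\ge c|z-z'|$ on the half-plane. This gives (c).
\end{proof}

The next lemma is the main estimate. No regularity of $U$ beyond $C^1$ is assumed.

\begin{lemma}\label{reg}
Let $U\in C^1(D_1,E)$ satisfy $LU=N(a,\partial_xU)$ and the boundary condition, with $a\in Z_0\cap Z$. If $\delta=\|U\|_{C^1(D_1)}+\|a\|_{Z_0(D_1)}$ is sufficiently small, depending on $\A$, $N$ and $Z$, then $DU\in Z(D_{1/8})$ and
\[
\|DU\|_{Z(D_{1/8})}\le C\big(\delta+\|a\|_{Z(D_1)}\big).
\]
\end{lemma}
\begin{proof}
We may assume $\delta>0$. By \eqref{Nzero}, for small $(a,P)$ we can write $N(a,P)$ as $\partial_aN(0,0)a+b(a,P)[a,P]$, where $b$ is smooth, operator-valued and zero at the origin. So \eqref{prod} and \eqref{moser} give
\begin{equation}\label{Ntame}
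\|N(a,P)\|_Z\le C\|a\|_Z+C\|(a,P)\|_\infty\|P\|_Z ,
\end{equation}
and likewise in $Z_0$. In view of the equation it is enough to estimate $\partial_xU$.

\emph{Step 1: the estimate in $Z_0$.} Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ on $D_{1/2}$ and supported in $D_{3/4}$. Let $\pi$ be the radial retraction of $E$ onto the ball of radius $\delta$. For $0<c\le1$ and $|a|\le C\delta$ set
\[
\mathcal N(c,a,Q)=c\,N\big(a,\pi(Q/c)\big),\qquad \mathcal N(0,a,Q)=0 .
\]
In this range $N$ and $\partial_PN$ are $O(\delta)$. Hence $\mathcal N$ is Lipschitz in $Q$ with constant $C\delta$, and in $a$ with constant $C$. It is also Lipschitz in $c$ with constant $C\delta$, because $\pi(Q/c)$ does not depend on $c$ when $|Q|>c\delta$.

By Lemma \ref{Tlemma}(a), $Q=\chi\partial_xU$ is a fixed point of
\[
Q\longmapsto\T\mathcal N(\chi,a,Q)+h,\qquad h=\T\big([L,\chi]U\big)-U\partial_x\chi ,
\]
and $\|h\|_{Z_0}\le C\delta$. For small $\delta$ this map is a contraction of $L^{p_0}(D_1,E)$. The norm of $Z_0$ is given by first differences, so the image of $Q$ has $Z_0$ norm at most $C\delta+C\delta\|Q\|_{Z_0}$. The iterates of $0$ therefore stay in a ball of $Z_0$ of radius $C\delta$, and so does their limit. Thus $\|DU\|_{Z_0(D_{1/2})}\le C\delta$.

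\emph{Step 2: the estimate in $Z$.} Now let $\chi$ equal $1$ on $D_{1/4}$ and be supported in $D_{3/8}$. Put
\[
P=\partial_x(\chi U),\qquad h=L(\chi U)-\chi N(a,P).
\]
By Step 1 both have $Z_0$ norm at most $C\delta$. Moreover $h=0$ on $D_{1/4}$, and $P=\T(\chi N(a,P)+h)$. Define
\[
P_0=0,\qquad P_{n+1}=\T\big(\chi N(a,P_n)+h\big).
\]
By \eqref{Ntame} in $Z_0$ and induction, $\|P_n\|_{Z_0}\le C\delta$, and hence $\|P_n\|_\infty\le C\delta$. It follows that $\|P_{n+1}-P\|_{L^{p_0}}\le C\delta\|P_n-P\|_{L^{p_0}}$, so $P_n\to P$ in $L^{p_0}$.

Fix an integer $K$ exceeding the order of $Z$ by at least $3$. For $\frac18\le\rho<\frac14$ put $d=\frac14-\rho$. Choose a cutoff $\vartheta$ equal to $1$ on $D_{\rho+d/4}$ and supported in $D_{\rho+d/3}$, with $\|\vartheta\|_Z\le Cd^{-K}$. Split the argument of $\T$ into $\vartheta N(a,P_n)$ and a remainder.

The remainder vanishes on $D_{\rho+d/4}$ and has $L^1$ norm at most $C\delta$, so Lemma \ref{Tlemma}(c) applies to it. To the first part apply Lemma \ref{Tlemma}(b), then \eqref{prod} with an extension of $N(a,P_n)|_{D_{\rho+d/2}}$, and then \eqref{Ntame}. We obtain
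\[
\|P_{n+1}\|_{Z(D_\rho)}\le C\delta\|P_n\|_{Z(D_{\rho+d/2})}+Cd^{-K}\big(\delta+\|a\|_Z\big),
\]
with $C$ independent of $\rho$ and $n$. The numbers $M_n=\sup_\rho(\frac14-\rho)^K\|P_n\|_{Z(D_\rho)}$ therefore satisfy $M_0=0$ and
\[
M_{n+1}\le2^KC\delta M_n+C\big(\delta+\|a\|_Z\big).
\]
If $2^KC\delta\le\frac12$, then $M_n\le2C(\delta+\|a\|_Z)$ for all $n$. Since $P=\partial_xU$ on $D_{1/8}$, the lemma follows on letting $n\to\infty$.
\end{proof}

\begin{lemma}\label{diff}
Let $(U,a)$ and $(\tilde U,\tilde a)$ satisfy the equation and boundary condition of Lemma \ref{reg}. If $a$, $\tilde a$, $DU$ and $D\tilde U$ are sufficiently small in $Y(D_1)$, then
\[
\|D(\tilde U-U)\|_{Y(D_{1/2})}\le C\big(\|\tilde a-a\|_{Y(D_1)}+\|\tilde U-U\|_{Y(D_1)}\big).
\]
\end{lemma}
\begin{proof}
The difference $W=\tilde U-U$ satisfies $LW=b\,\partial_xW+c(\tilde a-a)$. Here $b$ and $c$ are the averages of $\partial_PN$ and $\partial_aN$ over the segment joining the two arguments. By \eqref{moser} and \eqref{Nzero}, $\|c\|_Y$ is bounded and $\|b\|_Y$ is small. With $\chi$ as in Step 1 above,
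\[
L(\chi W)=b\,\partial_x(\chi W)+\chi c(\tilde a-a)+[L,\chi]W-(\partial_x\chi)\,bW .
\]
Apply Lemma \ref{Tlemma} and absorb the first term, using that $Y$ is an algebra. This bounds $\partial_x(\chi W)$, and the equation then bounds $\partial_y(\chi W)$.
\end{proof}

We now return to the notation \eqref{defV}.

\begin{proposition}\label{local}
Let $v$ be a classical solution and $x_0\in M$.
\begin{enumerate}
\item[(a)] Suppose that $\eta(1)$ is of class $X$ near $x_0$. There are $r>2\rho>0$, $\varepsilon>0$ and $C$ such that every classical solution with
\[
\|\tilde V-V\|_{C^1(D_r)}+\|\tilde m-m\|_{X(D_r)}\le\varepsilon
\]
satisfies $\|\tilde V\|_{X(D_{2\rho})}\le C$, $\ \tilde\omega_0\circ\kappa_0\in Y(D_\rho)$ and
\begin{equation}\label{key}
\|(\tilde\omega_0-\omega_0)\circ\kappa_0\|_{Y(D_\rho)}\le C\big(\|\tilde m-m\|_{X(D_r)}+\|\tilde V-V\|_{Y(D_{2\rho})}\big).
\end{equation}
\item[(b)] If $\omega_0$ is of class $Y$ near $x_0$, then $V$ is of class $X$ near $0$.
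\end{enumerate}
\end{proposition}
\begin{proof}
The equation $LU=N(a,\partial_xU)$ is invariant under the rescaling $U\mapsto r^{-1}U(r\,\cdot)$, $a\mapsto a(r\,\cdot)$. Let $\delta>0$ be small. By \eqref{jet} and \eqref{dilate} we can choose $r$, and then $\varepsilon$, so that after rescaling $\tilde U$ has norm at most $\delta$ in $C^1(D_1)$, and the components $(z,\tilde m,D\tilde m)$ of $\tilde a$ have norm at most $\delta$ in $Y(D_1)$. The remaining component of $\tilde a$ is $r$ times the rescaled $\tilde U$.

Choose spaces $Z_1\supset\dots\supset Z_n=Y$ such that $C^1\subset Z_1$ and such that $f,Df\in Z_j$ implies $f\in Z_{j+1}$. We can take $W^{j,p}$, $C^{j-1,\alpha}$, or $B^{j\sigma/n}_{p,q}$ with $n>\sigma$, according to the type of $Y$. Apply Lemma \ref{reg} to $Z_1,\dots,Z_n$ in turn, on the sets $D_{8^{1-j}}$. Each application supplies the bound on $\tilde a$ needed for the next. We conclude that the rescaled $\tilde U$ has norm at most $C\delta$ in $X(D_{8^{-n}})$.

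For small $\delta$, Lemma \ref{diff} now applies on $D_{8^{-n}}$. Together with the formula for $\tilde\omega_0$ in \eqref{sys}, it gives (a) with $2\rho=8^{-n}r$.

For (b), run the same induction on the equation for $V$ in Proposition \ref{system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first identify $\U$. Suppose that $v_0\in T_e\Diffmu^X$ generates a classical solution. By Proposition \ref{local}(b), near each point
\[
\|\xi(t)-\xi(\tau)\|_X\le|t-\tau|^{1/2}\|V\|_X .
\]
Hence $\eta$ is a continuous curve in $\Diffmu^X$ on $[0,1]$. By uniqueness it coincides with the integral curve of Proposition \ref{EM} for as long as the latter exists. That curve therefore extends to $[0,1]$, and $v_0\in\U$. The converse is clear. A noncritical class embeds in some $C^{1,\beta}$, so in that case $\U=T_e\Diffmu^X$ by Wolibner's theorem.

Part (ii) follows from Proposition \ref{local}(a) with $\tilde v=v$, and the local form of \eqref{divcurl}.

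Now let $v_0\in\U$. Cover $M$ by the relative interiors of finitely many of the sets $\kappa_0(D_\rho)$, indexed by $j$. For solutions satisfying the hypothesis of Proposition \ref{local}(a) in each chart, \eqref{key} and \eqref{divcurl} give
\begin{equation}\label{global}
\|\tilde v_0-v_0\|_X\le C\sum_j\big(\|\tilde m_j-m_j\|_X+\|\tilde V_j-V_j\|_Y\big)+C\|\tilde v_0-v_0\|_{L^2}.
\end{equation}

To prove (i), take $\tilde v_0=v_0+\tau w$, divide by $\tau$ and let $\tau\to0$. By Proposition \ref{EM} the charts are smooth in $t$, and $\tilde v_0\mapsto\tilde V_j$ is a smooth map into $C^2([0,1],X)$. Let $K_j$ be its derivative at $v_0$. Then
\[
\|w\|_X\le C\|d\exp_e(v_0)w\|_X+C\sum_j\|K_jw\|_Y+C\|w\|_{L^2}.
\]
The space $C^2([0,1],X)$ embeds compactly in $C^1([0,1],Y)$. The latter embeds continuously in the space of $L^2([0,1],\R^2)$-valued functions of class $Y$, as one sees by applying Minkowski's inequality to $f(t)=f(0)+\int_0^1\mathbf 1_{\{t'<t\}}\dot f(t')\,dt'$. So the last two terms are compact, and $d\exp_e(v_0)$ has closed range and finite-dimensional kernel. Its index is locally constant on the connected set $\U$ and vanishes at $v_0=0$. This proves (i).

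In (iii) the limit $v$ is a classical solution, and the flows converge in $C^1([0,1],C^1)$. Hence $\eta^n(1)\to\eta(1)$ in $\Diffmu^X$, and $v_0\in\U$ by (ii). For large $n$, Proposition \ref{local}(a) applies to $\tilde v=v^n$. The functions $V^n_j$ are bounded in $X$ and converge uniformly, so they converge in $Y$ by \eqref{interp}. Thus \eqref{global} gives $v^n(0)\to v_0$ in $X$.

Finally, if the initial velocities are bounded in $C^{1,\beta}$, then $v^n(t)$ is bounded in $C^{1,\beta}$ and $\partial_tv^n$ is bounded in $L^2$. A subsequence therefore converges in $C([0,1],C^1)$, and properness follows.
\end{proof}

\section{Proof of Theorem 2: Estimates at Infinity}\label{sec:inf}

Let $M=S^1\times[0,\infty)$, and let $\Diffmu^s$ consist of the area-preserving diffeomorphisms with $\eta-e\in H^s$. We use the classical facts that here too the geodesics exist globally and depend smoothly on $v_0$, cf.\ \cite{BMP}, and that data bounded in $H^s$ give solutions bounded in $C([0,1],H^s)$. For such data $\partial_tv$ and $\partial_t^2\eta$ are bounded in $L^2$. Estimate \eqref{divcurl} holds with $X=H^s$, and the results of Section \ref{sec:bdry} are local. So only the behavior as $y\to\infty$ remains to be controlled.

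\begin{lemma}\label{escape}
If $v^n(0)$ is bounded in $H^{s_0}$ and $\eta^n(1)$ converges in $\Diffmu^s$, then
\[
\lim_{R\to\infty}\ \sup_{n,t}\|v^n(t)\|_{C^1(\{y\ge R\})}=0 .
\]
\end{lemma}
\begin{proof}
Otherwise, translating in $y$ and passing to a subsequence, we obtain in the limit a nonzero classical solution $v$ on $S^1\times\R$. It is bounded in $H^{s_0}$, and its flow has $\eta(1)=e$. In complex notation $v_z=i\omega/2$, and integration by parts gives $\|v_{\bar z}\|_{L^2}=\|v_z\|_{L^2}$. Since $|\eta_z|^2-|\eta_{\bar z}|^2=1$ and $D\eta$ is bounded, we have $k=\sup|\eta_{\bar z}/\eta_z|<1$.

The chain rule gives $\partial_t\eta_z=(v_z\circ\eta)\eta_z+(v_{\bar z}\circ\eta)\overline{\eta_{\bar z}}$. So the continuous branch of the logarithm satisfies
\[
\log\eta_z(1)=\frac i2\,\omega_0+\int_0^1(v_{\bar z}\circ\eta)\,\frac{\overline{\eta_{\bar z}}}{\eta_z}\,dt .
\]
The left side is continuous with values in $2\pi i\mathbb Z$, and the right side is in $L^2$. Hence both vanish, and $\|\omega_0\|_{L^2}\le k\|\omega_0\|_{L^2}$. Thus $\omega=0$, and so $v=0$, a contradiction.
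\end{proof}

\begin{proof}[Proof of Theorem \ref{cyl}]
Take a sequence as in Lemma \ref{escape}, where at first the data are only assumed to lie in $H^{s_0}$. After passing to a subsequence, it converges in $C([0,1],C^1_{\rm loc})$ to a solution $v$. We write $\tilde v=v^n$ with $n$ large.

Far from the boundary we use Proposition \ref{system} with the zero flow as reference and with translations as charts. Then $V=\partial_t\eta$, $m=\eta(1)-e$ and $\gamma=I$. The maps $N$ and $\mathcal W$ depend on $a$ only through $Dm$, and $\mathcal W(0,0)=0$. Fix a small $\varepsilon$. By Lemma \ref{escape} we can choose $R$ so that on $\{y\ge R\}$ the functions $V(t),\tilde V(t)$ have $C^1$ norm at most $\varepsilon$ for all $t$, and $m,\tilde m$ have $H^s$ norm at most $\varepsilon$.

Lemmas \ref{reg} and \ref{diff}, with $Z=Y=H^{s-1}$, now apply with uniform constants on the discs of a fine lattice covering this region. Square their estimates and sum over the lattice, using $H^{s_0}\subset C^1$ on each disc. Cover the remaining compact region by Proposition \ref{local}(a), noting that the charts $\kappa_t$ can be taken affine. Write $\|\cdot\|_\sigma$ for the norm of $L^2([0,1],H^\sigma(M))$. We find that $\omega_0,\tilde\omega_0\in H^{s-1}$, which proves the regularity assertion. We also find that $\|\partial_t\eta^n\|_s$ is bounded and that $G=\partial_t\tilde\eta-\partial_t\eta$ satisfies
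\[
\|\tilde v_0-v_0\|_{H^s}\le C\big(\|\tilde m-m\|_{H^s}+\|G\|_{s-1}+\|G(0)\|_{L^2}\big).
\]
By interpolation in space and in time, for every $\delta>0$,
\begin{equation}\label{E1}
\|\tilde v_0-v_0\|_{H^s}\le C\|\tilde m-m\|_{H^s}+\delta\big(\|G\|_s+\|\partial_tG\|_0\big)+C_\delta\|G\|_0 .
\end{equation}

We claim that
\begin{equation}\label{E2}
\|G\|_0\le C\big(\|\tilde m-m\|_{H^1}+\|G\|_{L^2([0,1]\times\{y\le R+1\})}\big).
\end{equation}
Let $W=\Pi G=G-(\tilde m-m)$. On $\{y\ge R\}$ we have $|LW|\le C\varepsilon|DW|+C|D(\tilde m-m)|$. Here $L$ is the Cauchy--Riemann operator, so $\|L(\chi W)\|_{L^2}=\|D(\chi W)\|_{L^2}$ for a cutoff $\chi(y)$ that vanishes for $y\le R$ and equals $1$ for $y\ge R+1$. Hence $\|DW\|_{L^2(\{y\ge R+1\})}$ is bounded by the right side of \eqref{E2}.

It remains to control the averages of $W$ over horizontal circles. In complex notation, the real and imaginary parts of $\oint\overline V\,\partial_x\eta\,dx$ are the circulation along a material circle and the flux across it. Neither depends on $t$, so
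\[
\Pi\oint\overline V\,dx=-\Pi\oint\overline V(\partial_x\eta-1)\,dx .
\]
Subtracting this from the same identity for $\tilde V$, we get, for each $y\ge R$,
\[
\Big|\oint W\,dx\Big|\le C\varepsilon\big(\|G\|_{L^2([0,1]\times S^1)}+\|\partial_xG\|_{L^2([0,1]\times S^1)}\big).
\]
The Poincar\'e inequality on each circle now gives \eqref{E2}, provided that $\varepsilon$ is small.

Along our sequence the right side of \eqref{E2} tends to zero, while $\|G\|_s+\|\partial_tG\|_0$ is bounded. So \eqref{E1} gives $v^n(0)\to v_0$ in $H^s$, which proves properness.

Finally, \eqref{E1} and \eqref{E2} also hold for $\tilde v_0=v_0+\tau w$ with $\tau$ small. Divide by $\tau$ and let $\tau\to0$. Then $G/\tau$ tends to $\partial_tJ$, where $J$ is the Jacobi field with $J(0)=0$ and $J'(0)=w$. Since $\|\partial_tJ\|_s+\|\partial_t^2J\|_0\le C\|w\|_{H^s}$, a small $\delta$ gives
\[
\|w\|_{H^s}\le C\|d\exp_e(v_0)w\|_{H^s}+C\|\partial_tJ\|_{L^2([0,1]\times\{y\le R+1\})}.
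\]
The last term is compact by Rellich's theorem. The Fredholm property with index zero follows as before.
\end{proof}

\section{Proof of Theorem 3: Failure at a Corner}\label{sec:corner}

Let $M$ be the lens of Theorem \ref{corner}. The tangent space at $e$ consists of the fields $\nabla^\perp f$ with $f\in\mathcal F=H^{s+1}\cap H^1_0$, and the other tangent spaces are its right translates. A M\"obius transformation straightens each corner. Since $s+1<\pi/\theta$, the regularity theory for sectors \cite[Section 5.1]{Grisvard} shows that the Dirichlet inverse $\Delta_0^{-1}$ maps $H^k$ to $H^{k+2}$ for all integers $0\le k\le s$.

Thus $\Psi=\Delta_0^{-1}(2\lambda\cot\theta)$ belongs to $H^{s+2}$. The field $v=\nabla^\perp\Psi$ is a steady solution, and its flow $\eta(t)$ consists of $H^{s+1}$ diffeomorphisms fixing the corners. Because the vorticity of $v$ is constant, the linearized vorticity is simply transported. So the Jacobi field with $J(0)=0$ and $J'(0)=\nabla^\perp f$ satisfies, cf.\ \cite{BMP},
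\[
J(1)=D\eta(1)\nabla^\perp F,\qquad F=\int_0^1\psi_t\,dt,\qquad \psi_t=\Delta_0^{-1}\big(\sigma\circ\eta(t)^{-1}\big)\circ\eta(t),\qquad \sigma=\Delta f .
\]
The map $F\mapsto D\eta(1)\nabla^\perp F$ is an isomorphism of $\mathcal F$ onto $T_{\eta(1)}\Diffmu^s$. It therefore suffices to study the bounded operator $f\mapsto F$ on $\mathcal F$. This operator is injective, since
\[
\int_MF\sigma\,\mu=-\int_0^1\big\|\nabla\big(\psi_t\circ\eta(t)^{-1}\big)\big\|_{L^2}^2\,dt .
\]

Choose smooth oriented coordinates at a corner in which $M$ is the first quadrant and $\partial_x,\partial_y$ have unit length at the origin. Put $c=\cos\theta$. At the origin the principal part of $\Delta$ is $\sin^{-2}\theta\,(\partial_x^2-2c\,\partial_x\partial_y+\partial_y^2)$. Functions in $\mathcal F$ are $C^3$ and vanish on both axes, so their third-order Taylor polynomials have the form
\[
xy\,(a+b_1x+b_2y).
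\]
For $\Psi$ we find $a=-\lambda\sin\theta$, whence $D\eta(t,0)=\operatorname{diag}(e^{\lambda t},e^{-\lambda t})$. Consequently $\psi_t$ solves a second-order equation with $C^1$ coefficients and right side $\sigma$, whose principal part at the origin is
\[
\sin^{-2}\theta\,\big(e^{-2\lambda t}\partial_x^2-2c\,\partial_x\partial_y+e^{2\lambda t}\partial_y^2\big).
\]
Evaluating this equation at the origin shows that $a(\psi_t)=-\sigma(0)\sin^2\theta/(2c)$ for every $t$.

Suppose now that $a(F)=0$. Then $\sigma(0)=0$, and so $a(\psi_t)=0$ for all $t$. Comparing the linear terms in the equation gives
\[
\begin{pmatrix}-4c&2e^{2\lambda t}\\2e^{-2\lambda t}&-4c\end{pmatrix}b(\psi_t)=\sin^2\theta\,D\sigma(0).
\]
The determinant is $16c^2-4>0$. Solving and integrating in $t$, we obtain
\[
b(F)=-\frac{\sin^2\theta}{8c^2-2}\begin{pmatrix}2c&e^{\lambda}\lambda^{-1}\sinh\lambda\\e^{-\lambda}\lambda^{-1}\sinh\lambda&2c\end{pmatrix}D\sigma(0).
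\]
The last matrix has determinant $4c^2-\lambda^{-2}\sinh^2\lambda=0$. Hence $b(F)$ lies on a fixed line. But $\mathcal F$ contains smooth functions with $a=0$ and arbitrary $b\in\R^2$, so the operator is not surjective. This proves Theorem \ref{corner}. \qed

\end{document}
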